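\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\finbox}{\hspace*{\fill}$\rule{0.2cm}{0.2cm}$}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\nrm}[1]{\| #1 \|_{\infty}}

\title{Discrete Midpoint Convexity via Paths of Least Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For locally and globally discrete midpoint convex functions on $\ZZ^{n}$,
Moriguchi, Murota, Tamura, and Tardella proved a parallelogram inequality,
stability under scaling, and a proximity theorem with the bound $n(\alpha-1)$.
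We give a short, self-contained proof of all three results.
It rests on one observation: the steps of a monotone path of least energy
in a discrete midpoint convex set can be permuted arbitrarily
without leaving the set.
This replaces the recursive constructions of the original proof.
It also gives a more general parallelogram inequality,
of which stability under scaling is a special case.
Integral convexity is not used.
\end{abstract}

\section{Introduction}
\label{SCintro}

For a function $f:\ZZ^{n}\to\RR\cup\{+\infty\}$,
the role of midpoint convexity is played by the inequality
\begin{equation}\label{dmc}
 f(x)+f(y)\geq
 f\left(\left\lceil\frac{x+y}{2}\right\rceil\right)
 +f\left(\left\lfloor\frac{x+y}{2}\right\rfloor\right),
\end{equation}
in which rounding is componentwise.
The functions satisfying (\ref{dmc}) for all $x,y$ are the
${\rm L}^{\natural}$-convex functions \cite{FM00,Mdca}.
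Moriguchi, Murota, Tamura, and Tardella \cite{MMTT} introduced two larger
classes by imposing (\ref{dmc}) only when $\nrm{x-y}\geq 2$,
or, on a suitable domain, only when $\nrm{x-y}=2$.
These are the globally and the locally discrete midpoint convex functions.
Their main results are that both classes satisfy a parallelogram inequality,
are closed under scaling, and obey the proximity bound $n(\alpha-1)$
known for ${\rm L}^{\natural}$-convex functions \cite{IS02,Mdca}.

The purpose of this paper is to prove these results more simply,
in full generality and directly from the definitions.
Theorems 3.1, 4.2, and 5.1 of \cite{MMTT}%
\footnote{Numbers in \cite{MMTT} refer to the arXiv version dated November 2018.}
appear below as Corollary~\ref{COpara}, Theorem~\ref{THscale},
and Theorem~\ref{THprox}.

The original proof has three long components.
The first is the parallelogram property of discrete midpoint convex sets,
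which ensures that the points occurring in the parallelogram inequality
lie in the effective domain.
It is obtained in \cite[Section 8.2]{MMTT} through eleven lemmas,
by bisecting $y-x$ recursively and then correcting the resulting
decomposition in two stages.
The second is the scaling theorem,
which has its own inductions for sets and for functions \cite[Section 4]{MMTT}.
The third is a passage through integral convexity \cite[Section 8.1]{MMTT}.
The proximity theorem is deduced with the aid of the local characterization
of integrally convex functions and their box-barrier property
\cite{FT90,MMTT19}.

We replace the first component by an extremal argument.
Among the paths from $x$ to $y$ in the set that have $N$ steps and are
strictly monotone in one fixed coordinate,
take one that minimizes a quadratic energy.
Any two consecutive steps must then be the rounded halves of their sum,
so midpoint convexity allows us to swap them.
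A swap does not change the energy, and hence
\emph{every} ordering of the steps gives a path in the set.
This yields the parallelogram property (Theorem~\ref{THset}).
The argument works for all $N\leq\nrm{y-x}$,
whereas the statement in \cite{MMTT} concerns $N=\nrm{y-x}$.
The extra freedom removes the second component,
because scaling by $\alpha$ is a case with $N=2\alpha$.
The third component is replaced by an induction on distance.

We know of no earlier proof of the parallelogram inequality for these classes
other than that of Moriguchi et al.; it is used without a new proof in \cite{MM19}.
The closest later work is that of Tamura and Tsurumi \cite{TT21},
who adapted recursive bisection to directed discrete midpoint convexity.
Their rounding rule makes the two corrections unnecessary,
but it defines a class incomparable with the present ones.

Several of our ingredients are borrowed.
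Replacing two vectors by the rounded halves of their sum
is the second correction in \cite[Section 8.2]{MMTT}.
The principle that such pairwise replacements lead to a unique normal form
is familiar from the sorting of monomials in Sturmfels \cite[Chapter 14]{Stu96};
see also \cite{LPP07}.
Straightening a path by moving its vertices to midpoints
is the idea of Birkhoff's curve shortening \cite{Bir17}.
The telescoping sum in Section~\ref{SCpara},
the pigeonhole count in Section~\ref{SCprox},
and the algorithms in Section~\ref{SCalg} are those of \cite{MMTT}.
Our contribution is the least-energy path argument
and the shorter route to the theorems that it provides.

Section~\ref{SCdmc} gives the definitions and states the parallelogram property.
Sections \ref{SCpara}, \ref{SCscale}, and \ref{SCprox} derive the three main
results from it, and Section~\ref{SCalg} records their algorithmic consequence.
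The parallelogram property itself is proved in Section~\ref{SCproof},
which can be read immediately after Section~\ref{SCdmc}.

\section{Discrete Midpoint Convexity}
\label{SCdmc}

\subsection{Sets and functions}

For $w\in\ZZ^{n}$ we call $\lceil w/2\rceil$ and $\lfloor w/2\rfloor$
the \emph{halves} of $w$.
Their sum is $w$, and the rounded midpoints of $x\in\ZZ^{n}$ and $x+w$ are
$x+\lceil w/2\rceil$ and $x+\lfloor w/2\rfloor$.

The following definitions are from \cite{MMTT}.
A set $S\subseteq\ZZ^{n}$ is \emph{discrete midpoint convex} if
\begin{equation}\label{dmcset}
 x,\ x+w\in S,\quad \nrm{w}\geq 2
 \quad\Longrightarrow\quad
 x+\lceil w/2\rceil,\ x+\lfloor w/2\rfloor\in S.
\end{equation}
Let $f:\ZZ^{n}\to\RR\cup\{+\infty\}$ and $\dom f=\{x\mid f(x)<+\infty\}$.
The function $f$ is \emph{globally discrete midpoint convex}
if (\ref{dmc}) holds whenever $\nrm{x-y}\geq 2$.
It is \emph{locally discrete midpoint convex}
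if $\dom f$ satisfies (\ref{dmcset}) and (\ref{dmc}) holds whenever $\nrm{x-y}=2$.
The global condition implies the local one,
and both are invariant under integer translations.

\subsection{Balanced decompositions}

A pair $a,b\in\ZZ^{n}$ is \emph{balanced} if $a-b$ or $b-a$ lies in $\{0,1\}^{n}$.
Equivalently, $a$ and $b$ are the two halves of $a+b$.
A decomposition $v=d^{1}+\cdots+d^{N}$ into integer vectors is \emph{balanced}
if every two of its terms form a balanced pair.
For $J\subseteq\{1,\ldots,N\}$ we write $d(J)=\sum_{k\in J}d^{k}$.
The all-one vector is denoted by $\bm{1}$,
and the characteristic vector of a set $A$ by $\bm{1}_{A}$.

The formula in the next lemma is Hermite's identity, applied componentwise.

\begin{lemma}\label{LMbal}
Let $v\in\ZZ^{n}$, $m=\nrm{v}$, and $1\leq N\leq m$.

\noindent{\rm (1)}
Up to order, $v$ has exactly one balanced decomposition into $N$ terms, namely
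\begin{equation}\label{hermite}
 d^{k}=\left\lfloor\frac{v+(k-1)\bm{1}}{N}\right\rfloor
 \qquad(k=1,\ldots,N).
\end{equation}

\noindent{\rm (2)}
If $\sigma v_{i}=m$ with $\sigma\in\{+1,-1\}$,
then $\sigma d^{k}_{i}\geq 1$ for all $k$.

\noindent{\rm (3)}
If $N=m$, then $d^{k}=\bm{1}_{A_{k}}-\bm{1}_{B_{k}}\in\{-1,0,1\}^{n}$, where
\[
 A_{k}=\{i\mid v_{i}\geq m+1-k\},\qquad B_{k}=\{i\mid v_{i}\leq -k\}.
\]
\end{lemma}

\begin{proof}
The two vectors of a balanced pair are comparable.
Hence a decomposition is balanced if and only if it can be numbered so that
\begin{equation}\label{chain}
 d^{1}\leq d^{2}\leq\cdots\leq d^{N}\leq d^{1}+\bm{1}.
\end{equation}
Write $v_{i}=qN+r$ with $0\leq r<N$.
The $i$-th components satisfy (\ref{chain}) and sum to $v_{i}$
exactly when the first $N-r$ of them equal $q$ and the last $r$ equal $q+1$.
This is (\ref{hermite}).
Statements (2) and (3) are read off from that formula.
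\end{proof}

\subsection{Parallelogram property}

\begin{theorem}[Parallelogram property]\label{THset}
Let $S\subseteq\ZZ^{n}$ be discrete midpoint convex, $x,y\in S$,
and $1\leq N\leq\nrm{y-x}$.
If $y-x=d^{1}+\cdots+d^{N}$ is balanced,
then $x+d(J)\in S$ and $y-d(J)\in S$ for every $J\subseteq\{1,\ldots,N\}$.
\end{theorem}

\begin{proof}
See Section~\ref{SCproof}.
\end{proof}

By Lemma~\ref{LMbal}~(3), the case $N=\nrm{y-x}$ is \cite[Theorem 2.7]{MMTT}.

\begin{remark}\rm
The bound on $N$ cannot be dropped.
The set consisting of $x=(1,0)$ and $y=(0,1)$ is discrete midpoint convex,
and $y-x=(-1,0)+(0,1)$ is balanced,
but $x+(-1,0)$ is not in the set.
\finbox
\end{remark}

\section{Parallelogram Inequality}
\label{SCpara}

Once all the points $x+d(K)$ are known to lie in $\dom f$,
the inequality (\ref{dmc}) says that $f(x+d(K))$ is supermodular in $K$.

\begin{theorem}[Parallelogram inequality]\label{THpara}
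Let $f:\ZZ^{n}\to\RR\cup\{+\infty\}$ and $x,y\in\dom f$,
and let $y-x=d^{1}+\cdots+d^{N}$ be balanced, where $N\geq 1$.
Assume one of the following:

{\rm (a)} $f$ is locally discrete midpoint convex and $N=\nrm{y-x}$;

{\rm (b)} $f$ is globally discrete midpoint convex and $N\leq\nrm{y-x}$.

\noindent
Then, for every $J\subseteq\{1,\ldots,N\}$,
\begin{equation}\label{para}
 f(x)+f(y)\geq f(x+d(J))+f(y-d(J)).
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{THset}, $g(K)=f(x+d(K))$ is finite
for every $K\subseteq\{1,\ldots,N\}$.
Take distinct indices $k,l\notin K$.
Lemma~\ref{LMbal}~(2) gives $\nrm{d^{k}+d^{l}}\geq 2$,
and in case (a) equality holds by Lemma~\ref{LMbal}~(3).
Thus (\ref{dmc}) applies to $x+d(K)$ and $x+d(K)+d^{k}+d^{l}$.
Since $d^{k}$ and $d^{l}$ are the halves of their sum, we obtain
\[
 g(K\cup\{k\})-g(K)\leq g(K\cup\{l,k\})-g(K\cup\{l\}).
\]
Let $I$ be the complement of $J$.
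Applying this inequality for each $l\in I$ in turn gives
\[
 g(K\cup\{k\})-g(K)\leq g(I\cup K\cup\{k\})-g(I\cup K)
 \qquad(K\subseteq J,\ k\in J\setminus K).
\]
Sum these inequalities as $K$ grows from $\emptyset$ to $J$
one element at a time.
The result is $g(J)-g(\emptyset)\leq g(I\cup J)-g(I)$, which is (\ref{para}).
\end{proof}

Case (a) is \cite[Theorem 3.2]{MMTT}.
The formulation of \cite[Theorem 3.1]{MMTT} follows at once.

\begin{corollary}\label{COpara}
Let $f$ be locally or globally discrete midpoint convex and $x\in\dom f$.
Let $A_{1}\subseteq\cdots\subseteq A_{m}$ and
$B_{1}\supseteq\cdots\supseteq B_{m}$ be subsets of $\{1,\ldots,n\}$ with
$A_{m}\cap B_{1}=\emptyset$ and $A_{1}\cup B_{m}\neq\emptyset$,
and put $d^{k}=\bm{1}_{A_{k}}-\bm{1}_{B_{k}}$.
Then, for every partition of $\{1,\ldots,m\}$ into $I$ and $J$,
\[
 f(x)+f(x+d(I)+d(J))\geq f(x+d(I))+f(x+d(J)).
\]
\end{corollary}

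\begin{proof}
Put $y=x+d(I)+d(J)$.
There is nothing to prove if $y\notin\dom f$.
The vectors $d^{k}$ satisfy (\ref{chain}) because the sets are nested
and $A_{m}\cap B_{1}=\emptyset$.
Moreover $\nrm{y-x}=m$ because $A_{1}\cup B_{m}\neq\emptyset$.
So Theorem~\ref{THpara}~(a) applies.
\end{proof}

\section{Scaling Operations}
\label{SCscale}

For a positive integer $\alpha$, let
$S^{\alpha}=\{p\in\ZZ^{n}\mid\alpha p\in S\}$
and $f^{\alpha}(p)=f(\alpha p)$ for $p\in\ZZ^{n}$.

\begin{theorem}[{\cite[Proposition 4.1, Theorem 4.2]{MMTT}}]\label{THscale}
Let $\alpha$ be a positive integer.

\noindent{\rm (1)}
If $S$ is a discrete midpoint convex set, so is $S^{\alpha}$.

\noindent{\rm (2)}
If $f$ is globally discrete midpoint convex, so is $f^{\alpha}$.

\noindent{\rm (3)}
If $f$ is locally discrete midpoint convex, so is $f^{\alpha}$.
\end{theorem}

\begin{proof}
In (2) and (3) put $S=\dom f$, so that $\dom f^{\alpha}=S^{\alpha}$.
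Let $p,q\in S^{\alpha}$ be such that $w=q-p$ has $\nrm{w}\geq 2$,
and set $x=\alpha p$ and $y=\alpha q$.
Taking $\alpha$ copies of each half of $w$
gives a balanced decomposition of $y-x$ into
\[
 N=2\alpha\leq\alpha\nrm{w}=\nrm{y-x}
\]
terms, with equality if $\nrm{w}=2$.
Let $J$ index $\alpha$ copies of $\lceil w/2\rceil$. Then
\[
 x+d(J)=\alpha\left\lceil\frac{p+q}{2}\right\rceil,\qquad
 y-d(J)=\alpha\left\lfloor\frac{p+q}{2}\right\rfloor.
\]
Now (1) follows from Theorem~\ref{THset},
(2) from Theorem~\ref{THpara}~(b),
and (3) from (1) and Theorem~\ref{THpara}~(a).
\end{proof}

\section{Proximity Theorem}
\label{SCprox}

A point $x\in\dom f$ is an \emph{$\alpha$-local minimizer} of $f$
if $f(x)\leq f(x+\alpha d)$ for all $d\in\{-1,0,1\}^{n}$.

\begin{theorem}[{\cite[Theorem 5.1]{MMTT}}]\label{THprox}
Let $f:\ZZ^{n}\to\RR\cup\{+\infty\}$ be locally or globally
discrete midpoint convex, $\alpha$ a positive integer,
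and $x$ an $\alpha$-local minimizer of $f$.
Then $f$ has a minimizer $x^{*}$ with $\nrm{x^{*}-x}\leq n(\alpha-1)$.
\end{theorem}

\begin{proof}
Let $x^{*}$ minimize $f$ over the finite set
$\{z\in\ZZ^{n}\mid\nrm{z-x}\leq n(\alpha-1)\}$.
We show $f(y)\geq f(x^{*})$ for all $y\in\dom f$
by induction on $m=\nrm{y-x}$.
This is clear if $m\leq n(\alpha-1)$, so assume $m>n(\alpha-1)$.

Take the balanced decomposition of $y-x$ into $m$ terms.
By Lemma~\ref{LMbal}~(2) and (3),
its terms lie in $\{-1,0,1\}^{n}$ and all agree in one coordinate.
Along the chain (\ref{chain}),
each of the other $n-1$ coordinates changes at most once.
Hence there are at most $n$ distinct terms,
and one of them, say $d$, occurs at least $\alpha$ times.
Theorem~\ref{THpara}~(a) and the assumption on $x$ give
\[
 f(x)+f(y)\geq f(x+\alpha d)+f(y-\alpha d)\geq f(x)+f(y-\alpha d).
\]
The vector $y-\alpha d-x$ is the sum of the remaining $m-\alpha$ terms,
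so its norm is at most $m-\alpha$.
By induction, $f(y)\geq f(y-\alpha d)\geq f(x^{*})$.
\end{proof}

\begin{remark}\rm
Neither boundedness of $\dom f$ nor existence of a minimizer was assumed.
For $\alpha=1$ the theorem says that a $1$-local minimizer is a global minimizer.
\finbox
\end{remark}

\section{Minimization Algorithms}
\label{SCalg}

For completeness we check that the complexity bound of \cite[Section 6]{MMTT}
needs nothing beyond the preceding sections.
The arguments here follow that paper.
Let $f$ be locally or globally discrete midpoint convex,
$x^{(0)}\in\dom f$, and $S_{k}=\{z\in\ZZ^{n}\mid\nrm{z-x^{(0)}}\leq k\}$.

\begin{proposition}\label{PRdescent}
If $k\geq 1$ and $x$ minimizes $f$ over $S_{k-1}$,
then some minimizer $y$ of $f$ over $S_{k}$ satisfies $\nrm{y-x}\leq 2$.
\end{proposition}

\begin{proof}
Choose a minimizer $y$ over $S_{k}$ with $m=\nrm{y-x}$ smallest,
and suppose $m\geq 3$.
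Let $d=\bm{1}_{A_{2}}-\bm{1}_{B_{2}}$ be the second term
in Lemma~\ref{LMbal}~(3) for $v=y-x$.
Whenever $d_{i}\neq 0$ we have $d_{i}v_{i}\geq 2$,
so $x_{i}+d_{i}$ and $y_{i}-d_{i}$ lie strictly between $x_{i}$ and $y_{i}$.
Hence $x+d\in S_{k-1}$ and $y-d\in S_{k}$.
Then $f(x+d)\geq f(x)$, and (\ref{para}) gives $f(y-d)\leq f(y)$.
Since $\nrm{y-d-x}\leq m-1$, this contradicts the choice of $y$.
\end{proof}

A \emph{descent step} chooses $x^{(k)}$ to minimize $f$ over
$\{z\in S_{k}\mid\nrm{z-x^{(k-1)}}\leq 2\}$.
Let $F(n)\leq 5^{n}$ bound the number of function evaluations in one step.
By Proposition~\ref{PRdescent} and induction,
$x^{(k)}$ minimizes $f$ over $S_{k}$.
It is therefore a global minimizer as soon as $S_{k}$ contains one.

\begin{theorem}[{\cite[Theorem 6.3]{MMTT}}]
Suppose that $\dom f$ has $\ell_{\infty}$-diameter $K_{\infty}$
with $1\leq K_{\infty}<\infty$.
Given $K_{\infty}$ and a point of $\dom f$,
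a minimizer of $f$ can be found with at most
$nF(n)(\lfloor\log_{2}K_{\infty}\rfloor+1)$ function evaluations.
\end{theorem}

\begin{proof}
Let $\alpha$ run downward through the powers of two not exceeding $K_{\infty}$.
We maintain that the current point $x$ is a $2\alpha$-local minimizer
at the start of phase $\alpha$.
Initially this holds because $2\alpha>K_{\infty}$.
The function $h(z)=f(x+\alpha z)$ is locally discrete midpoint convex
by Theorem~\ref{THscale}, and $\bm{0}$ is a $2$-local minimizer of $h$.
By Theorem~\ref{THprox}, $n$ descent steps from $\bm{0}$
reach a minimizer $z$ of $h$.
Replace $x$ by $x+\alpha z$.
This point is an $\alpha$-local minimizer of $f$,
and a global minimizer if $\alpha=1$.
\end{proof}

\section{Proof of the Parallelogram Property}
\label{SCproof}

\subsection{The energy of a step}

For $a\in\ZZ^{n}$, set $a_{0}=0$ and define
\[
 \varphi(a)=\sum_{0\leq i<j\leq n}(a_{i}-a_{j})^{2}.
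\]
This is a standard example of an ${\rm L}^{\natural}$-convex function \cite{Mdca}.
We choose it because it satisfies (\ref{dmc}) strictly on every unbalanced pair.
The identity used to show this also appears in \cite[Lemma 7.1]{MMTT}.

\begin{lemma}\label{LMenergy}
Let $a,b\in\ZZ^{n}$, $a'=\lceil(a+b)/2\rceil$, and $b'=\lfloor(a+b)/2\rfloor$.
If the pair $a,b$ is not balanced,
then $\varphi(a')+\varphi(b')<\varphi(a)+\varphi(b)$.
\end{lemma}

\begin{proof}
Put $z=a-b$ and $r=a'-b'$.
Since $2\varphi(a)+2\varphi(b)=\varphi(a+b)+\varphi(a-b)$ and $a'+b'=a+b$,
it suffices to show $\varphi(r)<\varphi(z)$.
We have $r\in\{0,1\}^{n}$ and $r\equiv z\pmod 2$.
Thus $|r_{i}-r_{j}|$ is the remainder of $|z_{i}-z_{j}|$ modulo $2$.
It follows that $|r_{i}-r_{j}|\leq|z_{i}-z_{j}|$ for $0\leq i<j\leq n$,
with strict inequality if $|z_{i}-z_{j}|\geq 2$.
Such indices $i,j$ exist,
because $z_{0}=0$ and neither $z$ nor $-z$ lies in $\{0,1\}^{n}$.
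\end{proof}

\subsection{Proof of Theorem~\ref{THset}}

Choose a signed coordinate $\ell(w)=\pm w_{i}$ with $\ell(y-x)=\nrm{y-x}$.
By a \emph{path} we mean a sequence $(e^{1},\ldots,e^{t})$ of integer vectors,
called \emph{steps}, with sum $y-x$ and with
\[
 \ell(e^{k})\geq 1,\qquad x+e^{1}+\cdots+e^{k}\in S\qquad(k=1,\ldots,t).
\]
The hypothesis on $S$ enters only through the following rule.

\begin{description}
\item[\rm (R)]
Let $w$ be either one step of a path with $\ell(w)\geq 2$,
or the sum of two consecutive steps.
Replacing that step or those two steps by the halves of $w$,
\emph{in either order}, gives a path.
\end{description}
Indeed, in both cases $\nrm{w}\geq\ell(w)\geq 2$.
So the one new intermediate point lies in $S$ by (\ref{dmcset}),
and $\ell$ is at least $\lfloor\ell(w)/2\rfloor\geq 1$ on both halves.

\paragraph{Step 1:}
There is a path with $N$ steps.
To see this, start from the path with the single step $y-x$.
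Since $N\leq\ell(y-x)$, a path with fewer than $N$ steps
has a step $w$ with $\ell(w)\geq 2$, which (R) splits into two.

\paragraph{Step 2:}
Call a path with $N$ steps \emph{optimal} if its energy
$\sum_{k=1}^{N}\varphi(e^{k})$ is least among all paths with $N$ steps.
An optimal path exists, because energies are nonnegative integers.

In an optimal path, any two consecutive steps form a balanced pair;
otherwise (R) would lower the energy, by Lemma~\ref{LMenergy}.
They are therefore the halves of their sum, and (R) allows us to swap them.
The new path has the same energy, so it is again optimal.
Since adjacent transpositions generate all permutations,
\emph{every reordering of an optimal path is an optimal path}.

\paragraph{Step 3:}
Fix an optimal path.
Any two of its steps are consecutive in some reordering,
and hence form a balanced pair.
By Lemma~\ref{LMbal}~(1), the steps are $d^{1},\ldots,d^{N}$ up to order.
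Putting those indexed by $J$ first shows $x+d(J)\in S$,
and putting them last shows $y-d(J)\in S$.
\qed

\begin{example}\rm
Let $y-x=(3,-3)$, $N=3$, and $\ell(w)=w_{1}$.
Recursive bisection down to $\{-1,0,1\}$-vectors produces the four vectors
$(1,0)$, $(1,-1)$, $(1,-1)$, $(0,-1)$.
That is one too many, which is the reason for the first correction in \cite{MMTT}.
Step 1 instead stops at a path such as $((1,-1),(1,0),(1,-2))$,
whose last step is still long and whose energy is $6+2+14=22$.
Applying (R) to the last two steps gives the optimal path
$((1,-1),(1,-1),(1,-1))$, of energy $18$.
\finbox
\end{example}

\end{document}
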